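\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale={.8,.75}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\un}{\mathbb{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hyp}{(\mathrm{H}_{\eps,\omega})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

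\title{Regularity for a fractional porous medium equation:\\ all exponents, with or without a sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the parameters $m>1$ and $0<\alpha<2$ for which the bounded finite-energy weak solutions of
\[
\partial_t u=\nabla\cdot\left(|u|\,\nabla(-\Delta)^{\frac\alpha2-1}(|u|^{m-2}u)\right)
\]
are H\"older continuous. For non-negative solutions this is always the case; the range $m\ge2$ is due to Imbert, Tarhini and Vigneron. For sign-changing solutions it is the case if and only if $\alpha>1$. When $\alpha<1$, smooth compactly supported data can produce discontinuities. When $\alpha=1$, all solutions have a modulus of continuity $|\log r|^{-\gamma}$ for some $\gamma>0$, and this is false for $\gamma>1/m$. The proofs combine an energy identity valid for all such solutions, one De Giorgi iteration and a barrier argument.

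\bigskip\noindent
\textbf{MSC Primary:} 35B65.\\
\textbf{MSC Secondary:} 35K65, 35R11, 35L67, 76S05.
\end{abstract}

\section{Introduction}

The subject of this article is the continuity of the solutions of
\begin{equation}\label{e:main}
\partial_t u=\nabla\cdot\left(|u|\,\nabla^{\alpha-1}w\right),\qquad w=|u|^{m-2}u,\qquad t>0,\quad x\in\RN,
\end{equation}
where $N\ge1$, $m>1$ and $\alpha\in(0,2)$. No sign is imposed on $u$ unless we say so. Let $K(h)=c_{N,\alpha}|h|^{-N-\alpha}$ be the kernel of $(-\Delta)^{\alpha/2}$ and let $\kk(h)=hK(h)/\alpha$. The fractional gradient $\nabla^{\alpha-1}=\nabla(-\Delta)^{\frac\alpha2-1}$ is given by
\begin{equation}\label{e:grad}
\nabla^{\alpha-1}v(x)=\int_{\RN}\big(v(x+h)-v(x)\un_{|h|<1}\big)\,\kk(h)\dd h .
\end{equation}
We work in the analogue of the usual energy class of the local porous medium equation.

\begin{definition}[Weak solutions]\label{d:weak}
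A weak solution of \eqref{e:main} on $(0,T)$ is a function $u\in L^\infty((0,T)\times\RN)$ such that
\begin{enumerate}
\item[(i)] $U=|u|^{m-1}u$ belongs to $L^2_{\rm loc}\big((0,T);H^{\alpha/2}_{\rm loc}(\RN)\big)$;
\item[(ii)] $\displaystyle A=\operatorname*{ess\,sup}_{t}\,\sup_x\int_{|h|>1}|w(t,x+h)|\,|\kk(h)|\dd h$ is finite;
\item[(iii)] $\partial_tu=\nabla\cdot J$ in the sense of distributions, where $J=|u|\nabla^{\alpha-1}w$.
\end{enumerate}
\end{definition}

We check in Section~\ref{s:prelim} that $J$ is well defined. Condition (ii) makes \eqref{e:grad} converge at infinity. It is automatic if $\alpha>1$, and also if $u\in L^\infty(0,T;L^1)$ and $m>1+\frac{1-\alpha}N$.

\begin{theorem}[H\"older regularity]\label{t:main}
Let $m>1$ and $\alpha\in(0,2)$, and let $u$ be a weak solution on $(0,T)$. Assume that
\[
u\ge0\qquad\text{or}\qquad\alpha>1 .
\]
There is $\beta\in(0,1)$, depending only on $N,m,\alpha$, such that for every $T_0\in(0,T)$
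\begin{equation}\label{e:holder}
[u]_{C^\beta([T_0,T)\times\RN)}\le C(N,m,\alpha,T_0,\|u\|_\infty,A).
\end{equation}
Moreover, with $M=\|u\|_\infty^{m-1}$ and with $C,\sigma>0$ depending only on $N,m,\alpha$,
\begin{equation}\label{e:holderx}
|w(t,x)-w(t,y)|\le CM\left(\frac{|x-y|}{(Mt)^{1/\alpha}}\right)^{\sigma}.
\end{equation}
\end{theorem}

The next two theorems cover all the remaining cases.

\begin{theorem}[Continuity in the critical case]\label{t:crit}
Let $m>1$ and $\alpha=1$. There is $\gamma>0$, depending only on $N$ and $m$, such that every weak solution on $(0,T)$ is continuous and satisfies
\begin{equation}\label{e:log}
|u(t,x)-u(s,y)|\le C\,\big|\log(|t-s|+|x-y|)\big|^{-\gamma}
\end{equation}
whenever $t,s\ge T_0>0$ and $|t-s|+|x-y|\le\frac12$. Here $C=C(N,m,T_0,\|u\|_\infty,A)$.
\end{theorem}

\begin{theorem}[Loss of regularity]\label{t:sharp}
Let $N\ge1$, $m>1$, $\alpha\in(0,1]$ and $T>0$. There is a sign-changing weak solution on $(0,T)$, with initial datum in $C_c^\infty(\RN)$, such that:
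\begin{enumerate}
\item if $\alpha<1$, then $u(t,\cdot)$ has no continuous representative for $t$ in a set of positive measure;
\item if $\alpha=1$, then for some $T_0>0$ the estimate \eqref{e:log} fails for all $\gamma>1/m$ and all $C$. In particular, $u$ is not H\"older continuous on $[T_0,T)\times\RN$.
\end{enumerate}
\end{theorem}

\begin{remark}
Imbert, Tarhini and Vigneron \cite{ITV} proved H\"older continuity for $m\ge2$ and $u\ge0$. In the remarks following their main theorem, they leave the range $m<2$ open and suggest that the result probably extends to sign-changing solutions. Theorem~\ref{t:main} settles the first question. Together with Theorem~\ref{t:sharp}, it shows that the suggested extension holds exactly when $\alpha>1$.
\end{remark}

\begin{remark}
The proof in \cite{ITV} concerns the solutions constructed in \cite{BIK}, and these fall under Definition~\ref{d:weak} at positive times. Indeed, they are bounded and integrable, with $m>1+\frac{1-\alpha}N$. Condition (i) follows by testing their viscous approximations with $u$ and using Fatou's lemma and \eqref{e:power} below. Our results do not depend on any approximation scheme, which matters because uniqueness is not known in general. Weak solutions exist for all $m$ and $\alpha$: see Theorem~\ref{t:exist}.
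\end{remark}

\begin{remark}
We do not identify the best values of $\beta$ and $\gamma$, and we claim nothing about distributional solutions that violate (i).
\end{remark}

\paragraph{Review of the literature.}
Equation \eqref{e:main} describes a density moved by Darcy's law with the pressure $(-\Delta)^{\frac\alpha2-1}w$. For $m=2$ and $u\ge0$ it is the model of Caffarelli and V\'azquez \cite{CV11}. H\"older regularity for that model was obtained by Caffarelli, Soria and V\'azquez \cite{CSV} when $\alpha\ne1$, and by Caffarelli and V\'azquez \cite{CV15} when $\alpha=1$. An anisotropic variant has been treated recently in \cite{CGPS}.

Sign-changing solutions describe particles of two signs that annihilate on contact. For $N=1$ and $m=2$ this is a model of dislocations, studied by Biler, Karch and Monneau \cite{BKM}. The general equation is due to Biler, Imbert and Karch \cite{BIK}, who constructed solutions for $m>\max\{1+\frac{1-\alpha}N,3-\frac2\alpha\}$. Existence results for other mobilities can be found in \cite{STV,DD}.

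The closest earlier work is \cite{ITV}. It extends the method of \cite{CSV}, and its energy estimates rely on the convexity of $u\mapsto u^{m-1}$. We know of no earlier continuity theorem for \eqref{e:main} with $m<2$ or with a change of sign. H\"older estimates are available for $\partial_tu+(-\Delta)^{\alpha/2}u^m=0$, see for instance \cite{KLP}, but that equation has no transport term. The threshold $\alpha=1$ recalls the fractal Burgers equation \cite{KNS}, whose solutions, however, are smooth in the critical case.

\paragraph{Organization of the paper and general ideas.}
\begin{itemize}
\item In Section~\ref{s:prelim} we split the velocity into a local part and a drift $V(t)$ produced by the large scales.
\item Section~\ref{s:energy} contains the energy estimates. An identity is first derived by a commutator argument in the spirit of \cite{DL,CET}. We then truncate $|u|^{m-1}u$ rather than $u$, so that neither convexity nor a sign is needed.
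\item Section~\ref{s:DG} contains two lemmas that reduce the oscillation. The infimum is raised by a De Giorgi iteration. The maximum is lowered by a barrier modelled on that of Silvestre \cite{S}, used as a variable truncation level as in \cite{CSV} and driven by the ``good term'' of Caffarelli, Chan and Vasseur \cite{CCV}. No lemma on intermediate values is required, and the gain is \emph{linear} in the mean distance to the maximum.
\item Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, by intrinsic scaling \cite{DiB}. For $\alpha\le1$ the drift is removed by a moving frame, as in \cite{CVas,CSV,ITV}.
\item Section~\ref{s:crit} treats sign-changing solutions for $\alpha=1$. The two phases move in opposite directions, so no frame removes the drift, which may grow from one scale to the next. The linear gain shows that it cannot double unless the maximum drops by a fixed fraction of the oscillation.
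\item In Section~\ref{s:sharp} we show that the maximum principle forces some mass to be annihilated. This is incompatible with too good a modulus of continuity.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ are \emph{universal}: they depend only on $N,m,\alpha$. Inequalities hold almost everywhere and suprema are essential. We write $B_r$ for the ball of radius $r$ centred at $0$, and $\vee,\wedge$ for the maximum and the minimum. For two points $x,y$ we set
\[
h=y-x,\qquad\bar h=|h|\wedge1,\qquad\delta f=f(y)-f(x),\qquad
\cB(f,g)=\frac12\iint\delta f\,\delta g\,K(h)\dd x\dd y .
\]
Note that $\int\bar h^2K(h)\dd h<\infty$, and that $\cB(f,g)=-\iint f(x)g(y)K$ when $fg\equiv0$.

Signed powers are denoted by $s^{[q]}=|s|^{q-1}s$, so that $w=u^{[m-1]}$ and $U=u^{[m]}$. For each $q>0$ one has, with constants depending on $q$,
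\begin{equation}\label{e:power}
|a^{[q]}-b^{[q]}|\simeq(|a|\vee|b|)^{q-1}|a-b|,\qquad a,b\in\R .
\end{equation}
Hence, for every $m>1$ and whatever the signs,
\begin{equation}\label{e:key}
\big(|u(x)|\vee|u(y)|\big)\,|\delta w|\simeq|\delta U|,\qquad
\delta(u^{[m+1]})\,\delta w\simeq(\delta U)^2 .
\end{equation}

\paragraph{Weak solutions.}
Condition (i) says that the function
\begin{equation}\label{e:d}
d(t,x)=\left(\int(\delta U)^2K(h)\dd y\right)^{1/2}
\end{equation}
is in $L^2_{\rm loc}$. By \eqref{e:key} and the Cauchy--Schwarz inequality, $|u(x)|\int|\delta w|\,\bar hK\dd y\lesssim d(x)$. So the integral defining $\nabla^{\alpha-1}w$ converges absolutely at almost every point where $u\neq0$. We set $J=0$ where $u=0$, and then $J\in L^2_{\rm loc}$. The following result is proved in the appendix.

\begin{theorem}[Existence]\label{t:exist}
Let $m>1$, $\alpha\in(0,2)$ and $u_0\in L^1\cap L^\infty(\RN)$. If $m\le1+\frac{1-\alpha}N$, assume also that $\int|x|^{N/(m-1)}|u_0|<\infty$. There is a function $u$, weakly-$*$ continuous from $[0,\infty)$ to $L^\infty$, which is a weak solution on every $(0,T)$ and satisfies
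\[
u(0)=u_0,\qquad\|u(t)\|_1\le\|u_0\|_1,\qquad\|u(t)\|_\infty\le\|u_0\|_\infty .
\]
It is non-negative, or odd in $x_1$, if $u_0$ is. If $\alpha\le1$, there is a universal $q\in[1,\infty)$ with $q(1-\alpha)<N$ such that $\sup_{t<T}\|w(t)\|_q$ is bounded in terms of $T$ and of upper bounds for the above norms and moment of $u_0$.
\end{theorem}

\paragraph{The drift.}
For a bounded function $v$, put
\[
\cD v(x)=\int\delta v\;\kk(x,y)\dd y,\qquad\kk(x,y)=\kk(y-x)-\kk(y)\un_{|y|>1}.
\]
Since $|\nabla\kk|\lesssim K$, we have for every $\alpha\in(0,2)$
\begin{equation}\label{e:kernel}
|\kk(x,y)|\le C_R\,\bar h\,K(h)\qquad\text{if }|x|\le R .
\end{equation}
We shall often use the following fact. If two odd, locally integrable kernels equal $\kk$ near infinity, the difference of any of their translates is integrable and has integral zero, because $|\kk(h)|=o(|h|^{1-N})$.

We call $u$ a \emph{solution with drift} $V\in L^\infty(I;\RN)$ on a time interval $I$ if it is bounded, satisfies (i) on $I$, and solves
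\[
\partial_tu=\nabla\cdot\big(|u|(\cD w+V(t))\big)\qquad\text{in }I\times\RN .
\]
In that case $-u$ is a solution with drift $-V$. A weak solution is a solution with drift $V(t)=\int_{|y|>1}w(t,y)\kk(y)\dd y$.

\paragraph{Scaling invariance of the equation.}
The drift seen from the point $z$ at scale $r$ is
\begin{equation}\label{e:Vr}
V_r(t,z)=V(t)+\int w(t,y)\big(\kk(y-z)\un_{|y-z|>r}-\kk(y)\un_{|y|>1}\big)\dd y .
\end{equation}
It is Lipschitz in $z$, uniformly in $t$. For a weak solution it equals $\int_{|h|>r}w(t,z+h)\kk(h)\dd h$. A change of variables gives the next lemma.

\begin{lemma}\label{l:scaling}
Let $u$ be a solution with drift, let $r,M>0$, and let $X$ be a Lipschitz path, assumed constant unless $u\ge0$. With $t'=r^\alpha t/M$, the formulas
\[
\tilde w(t,x)=\frac1M\,w\big(t',X(t')+rx\big),\qquad
\tilde V(t)=\frac{r^{\alpha-1}}M\Big(V_r(t',X(t'))+\dot X(t')\Big)
\]
define a solution $\tilde u=\tilde w^{[1/(m-1)]}$ with drift $\tilde V$. If $u$ is a weak solution and $X$ is constant, then $\tilde u$ is a weak solution.
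\end{lemma}

\paragraph{Truncated kernels.}
We use a regularization close to that of \cite{STV}. For $\ell>0$ let $\kk^\ell(h)=(1\wedge|h|/\ell)^\alpha\,\kk(h)$. Define $\cD^\ell$ as $\cD$, with $\kk^\ell(y-x)$ in place of $\kk(y-x)$. Inside $B_\ell$ the kernel $\kk^\ell$ is a multiple of $h/|h|^N$, and outside its divergence is $-K$. Therefore, for bounded $v$,
\begin{equation}\label{e:div}
\nabla\cdot\cD^\ell v=-L^\ell v,\qquad L^\ell v(x)=-\int_{|h|>\ell}\delta v\,K(h)\dd y .
\end{equation}
Letting $\ell\to0$, we obtain
\begin{equation}\label{e:ibp}
\int\nabla\xi\cdot\cD v=\cB(\xi,v)
\end{equation}
if $\xi\in C_c^\infty$ and if $v$ is bounded and of class $H^{\alpha/2}$ near $\supp\xi$.

\paragraph{Sobolev embedding.}
Set $\nu=\frac\alpha{N+\alpha}$ and $p=1+\frac1\nu$. In every dimension, $H^{\alpha/2}(B_r)$ embeds in $L^{2/(1-\nu)}(B_r)$, uniformly for $r\in[1,2]$. By H\"older's inequality,
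\begin{equation}\label{e:sob}
\int_{B_r}|v|^{2+2\nu}\lesssim\left(\int_{B_r}v^2\right)^{\nu}\left(\int_{B_r}v^2+\iint_{B_r\times B_r}(\delta v)^2K\right).
\end{equation}

\section{Energy estimates}\label{s:energy}

\subsection{An energy identity}

\begin{proposition}\label{p:identity}
Let $u$ be a solution with drift $V$ on $I$, and assume that $u\ge0$ or $\alpha\ge1$. Let $\xi\in C_c^\infty(\RN)$, and let $\eta(t,x,s)$ be of one of the two forms
\begin{enumerate}
\item[(a)] $\eta=\xi(x)\int_0^sF(\tau^{[m]})\dd\tau$, with $F$ Lipschitz;
\item[(b)] $\eta=\frac12\xi(x)(s-\varphi(t,x))_+^2$, with $\varphi$ Lipschitz and $\inf\varphi>0$.
\end{enumerate}
Put $P=|s|\partial_s\eta-\sgn(s)\eta$ and $Q=\sgn(s)\nabla_x\eta$. Then, in the sense of distributions on $I$,
\begin{equation}\label{e:identity}
\frac{d}{dt}\int\eta(u)+\cB(P(u),w)+\int Q(u)\cdot(\cD w+V)=\int(\partial_t\eta)(u),
\end{equation}
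where $\eta(u)$ stands for $\eta(t,x,u(t,x))$, and likewise for the other functions.
\end{proposition}

\begin{proof}
We work on a compact time interval and in a bounded neighbourhood of $\supp\xi$. In this proof, constants may depend on these sets and on $u,V,\eta$.

\medskip\noindent\textbf{Step 1: a reduction.}
We have $|P|+|Q|\lesssim|s|$ and $|\partial_sP|\lesssim|s|^m$. By \eqref{e:key},
\begin{equation}\label{e:dom}
|Q(u)|\,|\cD w|\lesssim d,\qquad|\delta(P(u))|\,|\delta w|\lesssim(|\delta U|+\bar h)\,|\delta U| .
\end{equation}
So all the integrals converge absolutely. In case (a), if $F$ is constant then $P=0$ and \eqref{e:identity} is the equation itself. If $F(0)=0$, we approximate $F(U)$ by $F(\sgn(U)(|U|-a)_+)$ with $a\to0$; the bounds \eqref{e:dom} are uniform in $a$, so dominated convergence applies. In both cases we may therefore assume that $\eta=0$ for $|s|\le s_0$, for some $s_0>0$.

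\medskip\noindent\textbf{Step 2: pointwise bounds.}
Let $0<\ell<\frac12$. A subscript $\ell$ on $u$, $|u|$, $d$ or $J$ denotes convolution in $x$ with a standard mollifier supported in $B_\ell$. Put $\bb=\cD w+V$, $J=|u|\bb$ and $\bb^\ell=\cD^\ell w+V$, and define
\[
o(x)=\frac1{|B_\ell|}\int_{|h|<\ell}|\delta u|\dd y,\qquad
O(x)=\frac1{|B_\ell|}\int_{|h|<\ell}|\delta\bb^\ell|\dd y,\qquad
e^\ell(x)^2=\frac{\ell^{-\alpha}}{|B_\ell|}\int_{|h|<\ell}(\delta U)^2\dd y .
\]
Then $e^\ell\lesssim d$ and $\int_0^1(e^\ell)^2\dd\ell/\ell\lesssim d^2$. We can thus let $\ell\to0$ along a sequence for which
\begin{equation}\label{e:seq}
|\log\ell|\,\|e^\ell\|_{L^2_{t,x}}^2\to0 .
\end{equation}
We claim that on the set $\Sigma=\{|u|\vee|u_\ell|\ge s_0\}$,
\begin{equation}\label{e:point}
o\lesssim\ell^{\alpha/2}e^\ell,\qquad O+\ell\,|L^\ell w|\lesssim\ell^{1-\alpha/2}d .
\end{equation}
If $|u(x)|\ge s_0/2$, then $|\delta u|\lesssim|\delta U|$, which gives the first bound. At the other points of $\Sigma$ we have $o\gtrsim1$, so $o\lesssim o^m\lesssim\ell^{\alpha/2}e^\ell$ because $|\delta u|^m\lesssim|\delta U|$.

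For the second bound, write
\[
\bb^\ell(x')-\bb^\ell(x)=\int(w(y)-w(x))\big(\kk^\ell(y-x')-\kk^\ell(y-x)\big)\dd y .
\]
For $|x'-x|<\ell$ the difference of kernels has $L^1$ norm $\lesssim\ell^{1-\alpha}$. The average of its modulus over such $x'$ is $\lesssim(|h|\wedge\ell)K(h)$. With \eqref{e:key}, this gives
\[
O+\ell|L^\ell w|\lesssim\ell^{1-\alpha},\qquad
|u|\big(O+\ell|L^\ell w|\big)\lesssim\int|\delta U|(|h|\wedge\ell)K\dd y\lesssim\ell^{1-\alpha/2}d .
\]
On $\Sigma$ we have $1\lesssim|u|+o\lesssim|u|+\ell^{\alpha/2}d$, and \eqref{e:point} follows. We also record that
\begin{equation}\label{e:bl}
|u|\,|\bb-\bb^\ell|\lesssim\ell^{1-\alpha/2}d,\qquad|\bb^\ell|\lesssim1+\ell^{1-\alpha}|\log\ell|\lesssim\ell^{-\alpha/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the commutator.}
Let $\zeta=(\partial_s\eta)(u_\ell)$. Since $\partial_tu_\ell=\nabla\cdot J_\ell$, the chain rule gives
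\begin{equation}\label{e:moll}
\frac{d}{dt}\int\eta(u_\ell)+\int J_\ell\cdot\nabla\zeta=\int(\partial_t\eta)(u_\ell).
\end{equation}
As $|\nabla u_\ell|\lesssim o/\ell$, we have $|\nabla\zeta|\lesssim(1+\ell^{\alpha/2-1}e^\ell)\un_\Sigma$. Next,
\[
J_\ell-|u_\ell|\bb^\ell=\big(|u|(\bb-\bb^\ell)\big)_\ell+\Big[(|u|\bb^\ell)_\ell-|u|_\ell\,\bb^\ell\Big]+\big(|u|_\ell-|u_\ell|\big)\bb^\ell ,
\]
where $(\cdot)_\ell$ again denotes mollification. The bracket is $\lesssim O$. The last term vanishes if $u\ge0$, and it is $\lesssim\ell^{1-\alpha}|\log\ell|\,o$ if $\alpha\ge1$. This is the only use of that hypothesis. By \eqref{e:seq}--\eqref{e:bl},
\[
\iint\big|J_\ell-|u_\ell|\bb^\ell\big|\,|\nabla\zeta|\dd x\dd t
\lesssim\iint\big(d_\ell+d+|\log\ell|\,e^\ell\big)\big(\ell^{1-\alpha/2}+e^\ell\big)\dd x\dd t\to0 .
\]

\medskip\noindent\textbf{Step 4: the limit.}
The product rule gives $|u_\ell|\nabla\zeta=\nabla(P(u_\ell))+Q(u_\ell)$. By \eqref{e:div},
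\[
\int|u_\ell|\bb^\ell\cdot\nabla\zeta=\int P(u_\ell)L^\ell w+\int Q(u_\ell)\cdot\bb^\ell .
\]
Replacing $u_\ell$ by $u$ on the right costs at most $C\int_\Sigma o\,(|L^\ell w|+|\bb^\ell|)\lesssim\int e^\ell(d+1)$, which tends to $0$ in $L^1_t$. Finally,
\[
\int P(u)L^\ell w=\frac12\iint_{|h|>\ell}\delta(P(u))\,\delta w\,K\to\cB(P(u),w),\qquad\int Q(u)\cdot\bb^\ell\to\int Q(u)\cdot\bb
\]
in $L^1_t$, by \eqref{e:dom} and \eqref{e:bl}. Thus \eqref{e:moll} converges to \eqref{e:identity}.
\end{proof}

\subsection{Local energy estimates}

The local arguments all take place in the following normalized setting. The parameter $\eps$ will be a fixed constant in Section~\ref{s:proof}, but it will tend to $0$ in Section~\ref{s:crit}.

\begin{definition}
Let $\eps\in(0,1]$ and $\omega\in(0,2]$, and write $\Tail(f)=\sup_{-\eps<t<0}\int_{|y|>8}|f(t,y)|K(y)\dd y$. We say that $\Hyp$ holds if $u$ is a solution with drift $V$ on $(-\eps,0)$, if $u\ge0$ or $\alpha\ge1$, and if
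\[
|V|\le\frac1\eps,\qquad1-\omega\le w\le1\ \text{ in }(-\eps,0)\times B_8,\qquad\Tail\big(\dist(w,[1-\omega,1])\big)\le\omega .
\]
\end{definition}

Assume $\Hyp$ and fix a level $k\in[1-\frac\omega4,1]$. Put
\[
a=k^{\frac1{m-1}},\qquad z=(a^m-U)_+,\qquad H(s)=\int_s^a(a^m-\tau^{[m]})_+\dd\tau .
\]
We have $a\simeq1$, and $|u|\le1$ in $B_8$. So \eqref{e:power} gives
\begin{equation}\label{e:z}
z\simeq(a-u)_+\simeq(k-w)_+\le\omega,\qquad H(u)\simeq z^2\qquad\text{in }B_8 .
\end{equation}

\begin{proposition}[Local energy estimate]\label{p:local}
Let $1\le r<R\le2$ and $L=4/(R-r)$. Let $\phi\in C_c^\infty(B_{(r+R)/2};[0,1])$ satisfy $\phi=1$ on $B_r$ and $|\nabla\phi|\le L$. Then, with $E(t)=\{w(t)<k\}\cap B_R$,
\begin{equation}\label{e:local}
\frac{d}{dt}\int\phi^2H(u)+c\iint_{B_r\times B_r}(\delta z)^2K\le\frac{CL^3}\eps\,\omega^2\,|E(t)| .
\end{equation}
\end{proposition}

\begin{proof}
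Apply Proposition~\ref{p:identity}(a) to $\eta=\phi^2(H(s)-H(0))$. Then $P=\phi^2P_0$ and $Q=Q_0\nabla\phi^2$, where
\[
P_0=\tfrac m{m+1}(u\wedge a)^{[m+1]},\qquad Q_0=\sgn(u)\,(H(u)-H(0)).
\]
Let $P_*=H(0)=\frac m{m+1}a^{m+1}$. In $B_8$ we have
\begin{equation}\label{e:PQ}
|P_0|+|Q_0|\lesssim|u|,\qquad P_*-P_0\simeq z,\qquad|Q_0+P_*|\le H(u)\lesssim z .
\end{equation}
For $\kappa\in\R$ define
\[
\Gamma_\kappa(v)=\cB\big(\phi^2(P_0-\kappa),v\big)+\int(Q_0+\kappa)\nabla\phi^2\cdot\cD v .
\]
By \eqref{e:ibp}, this does not depend on $\kappa$ when $v$ is of class $H^{\alpha/2}$ in $B_R$. Since $\int\nabla\phi^2=0$, the identity reads
\[
\frac{d}{dt}\int\phi^2H(u)+\Gamma_0(w)=-\int(Q_0+P_*)\nabla\phi^2\cdot V\le\frac{CL}\eps\,\omega^2|E| .
\]
It remains to bound $\Gamma_0(w)$ from below. We split $w-k=v_1+v_2+v_3$, with
\[
v_1=(w-k)_+\un_{B_R},\qquad v_2=(w-k)\un_{\RN\setminus B_R},\qquad v_3=-(k-w)_+\un_{B_R}.
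\]

\emph{The term $v_1$.} In $B_R$ it is a Lipschitz function of $U$, so we may take $\kappa=P_*$. We have $zv_1=0$ and $0\le v_1\le\omega$. By \eqref{e:kernel}, \eqref{e:PQ} and Young's inequality,
\[
\Gamma_0(v_1)\ge\iint_{x\in E}z(x)v_1(y)\big(c\phi(x)^2-CL\phi(x)\bar h\big)K\ge-CL^2\omega^2|E| .
\]

\emph{The term $v_2$.} We again take $\kappa=P_*$. For $x\in\supp\phi$, the hypothesis $\Hyp$ gives $\int|v_2(y)|K(h)\dd y\lesssim L^\alpha\omega$. Hence $|\Gamma_0(v_2)|\lesssim L^3\omega^2|E|$.

\emph{The term $v_3$.} If $\omega\le\frac12$, then $w\ge\frac12$ in $B_8$, so $v_3$ is a Lipschitz function of $U$ in $B_R$ and we take $\kappa=P_*$. If $\omega>\frac12$ we keep $\kappa=0$. In both cases \eqref{e:PQ} yields
\[
|P_0-\kappa|+|Q_0+\kappa|\lesssim\omega|u|\qquad\text{in }B_8 .
\]
A pair $(x,y)$ with one point outside $B_R$ contributes to $\Gamma_\kappa(v_3)$ only if the other point lies in $E\cap\supp\phi$. Such pairs contribute at most $CL^3\omega^2|E|$ in absolute value. For $x,y\in B_R$, we apply \eqref{e:key} to $u\wedge a$, whose modulus is comparable to $|u|$, and find
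\[
\delta P_0\,\delta v_3\simeq(\delta z)^2,\qquad\big(|u(x)|\vee|u(y)|\big)|\delta v_3|\lesssim|\delta z| .
\]
Let $\Phi=\phi(x)\vee\phi(y)$. Then $\delta(\phi^2(P_0-\kappa))=\Phi^2\delta P_0+(P_0-\kappa)\,\delta(\phi^2)$, where $P_0-\kappa$ is evaluated at the point where $\phi$ is smaller. So on $B_R\times B_R$ the integrand of $\Gamma_\kappa(v_3)$ is at least
\[
\big(2c\,\Phi^2(\delta z)^2-C\omega L\Phi\bar h|\delta z|\big)K\ge\Big(c\,\Phi^2(\delta z)^2-C'\omega^2L^2\bar h^2\big(\un_E(x)+\un_E(y)\big)\Big)K .
\]
Integrating and adding the three contributions gives \eqref{e:local}.
\end{proof}

\section{Two lemmas of De Giorgi type}\label{s:DG}

\subsection{Increasing the infimum}

\begin{lemma}[Increasing the infimum]\label{l:inf}
There is a universal $\nu_0>0$ such that, if $\Hyp$ holds and
\[
\big|\{w<1-\tfrac\omega8\}\cap(-\eps,0)\times B_2\big|\le\nu_0\,\eps^p,
\]
then $w\ge1-\frac\omega4$ in $(-\frac\eps2,0)\times B_1$.
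\end{lemma}

\begin{proof}
For $j\ge0$ let
\[
r_j=1+2^{-j},\quad t_j=-\frac{\eps r_j}2,\quad k_j=1-\frac\omega4+2^{-j}\frac\omega8,\quad Y_j=\big|\{w<k_j\}\cap(t_j,0)\times B_{r_j}\big| .
\]
Use \eqref{e:local} with $k=k_j$, $r=r_{j+1}$ and $R=r_j$, and put $v=z/\omega$. Integrate from an initial time in $(t_j,t_{j+1})$ and average over that time. By \eqref{e:z},
\[
\sup_{t>t_{j+1}}\int_{B_r}v^2+\int_{t_{j+1}}^0\left(\int_{B_r}v^2+\iint_{B_r\times B_r}(\delta v)^2K\right)\dd t\lesssim\frac{8^j}\eps\,Y_j .
\]
We have $v\gtrsim2^{-j}$ where $w<k_{j+1}$. Hence \eqref{e:sob} gives $Y_{j+1}\le C^{j+1}(Y_j/\eps)^{1+\nu}$. Since $p\nu=1+\nu$, the numbers $y_j=\eps^{-p}Y_j$ satisfy $y_{j+1}\le C^{j+1}y_j^{1+\nu}$. They tend to $0$ if $y_0\le\nu_0$ with $\nu_0$ small enough.
\end{proof}

\subsection{Lowering the maximum}

\begin{lemma}[Lowering the maximum]\label{l:max}
There are universal $\bar\eps,c_0,C_0>0$ with the following property. Assume $\Hyp$ with $\eps\le\bar\eps$, and let $M\in[\frac12,1]$ be such that $w\le M$ in $(-\eps,0)\times B_8$. Put
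\[
\theta(t)=\int_{B_8}(M-w(t,y))\dd y,\qquad\cT=\Tail\big((w-M)_+\big).
\]
Then
\begin{equation}\label{e:max}
w(t,x)\le M-c_0\int_{-\eps}^t\theta(s)\dd s+C_0\,\eps\,\cT\qquad\text{in }(-\eps,0)\times B_1 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\theta\lesssim1$ and $\cT\lesssim1$. Fix $\chi\in C_c^\infty(B_3;[0,1])$ with $\chi=1$ on $B_2$, and let $X(t)=-\int_{-\eps}^tV$, so that $|X|\le1$. The barrier is
\[
\psi(t,x)=M+\tilde\mu(t)-\mu(t)\chi(x-X(t)),\qquad\mu(t)=c_1\int_{-\eps}^t\theta,\qquad\tilde\mu(t)=C_1\int_{-\eps}^t(\mu+\cT).
\]
The constants $c_1,C_1$ are chosen below, and $\bar\eps$ is chosen after them, so small that $\psi\in[\frac14,2]$ and $\mu$ is as small as needed. The constants $c,C$ in this proof do not depend on $c_1,C_1$.

Let $\varphi=\psi^{1/(m-1)}$, $g=(u-\varphi)_+\un_{B_8}$ and $z=(w-\psi)_+\un_{B_8}$. Since $\psi\ge M$ outside $B_4$, both $g$ and $z$ vanish there. Apply Proposition~\ref{p:identity}(b) with $\xi\in C_c^\infty(B_8)$ equal to $1$ on $B_4$. Here $P=\frac12g(u+\varphi)\simeq g\simeq z$, and we get
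\[
\frac12\frac{d}{dt}\int g^2+\Gamma(w)=\int g\,(V\cdot\nabla\varphi-\partial_t\varphi),\qquad
\Gamma(v)=\cB(P,v)-\int g\nabla\varphi\cdot\cD v .
\]
By the choice of $X$ we have $V\cdot\nabla\psi-\partial_t\psi=\mu'\chi-\tilde\mu'$. So the right-hand side is at most $(C\mu'-c\tilde\mu')\int g$. To estimate $\Gamma(w)$, write
\[
w=z+\psi+f-n,\qquad f=(w-\psi)_+\un_{\RN\setminus B_8},\qquad n=(\psi-w)_+ .
\]

First, $P=\pi(\psi,z)$ with $\pi(\psi,z)=\frac12\big((\psi+z)^{2/(m-1)}-\psi^{2/(m-1)}\big)$. In the relevant range, $\partial_z\pi\gtrsim1$ and $|\partial_\psi\pi|\lesssim z$. With \eqref{e:kernel}, this gives
\[
\Gamma(z)\ge\iint\big(c(\delta z)^2-Cz(x)\bar h|\delta z|\big)K\ge-C\int g^2 .
\]

Next, $|\nabla\varphi|+|\cD\psi|+|(-\Delta)^{\alpha/2}\psi|\lesssim\mu$ in $B_4$, and $0\le f\le(w-M)_+\un_{\RN\setminus B_8}$. Therefore
\[
|\Gamma(\psi)|+|\Gamma(f)|\le C(\mu+\cT)\int g .
\]

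Finally, $gn=0$ and $n\ge M-w-\mu$. By \eqref{e:kernel}, for $\mu$ small,
\[
\Gamma(-n)\ge(c-C\mu)\iint g(x)n(y)K\ge(c'\theta-C\mu)\int g .
\]

Altogether,
\[
\frac12\frac{d}{dt}\int g^2\le C\int g^2+\Big(C\mu'-c\theta+C(\mu+\cT)-c\tilde\mu'\Big)\int g .
\]
We choose $c_1$ small and $C_1$ large, so that the parenthesis is non-positive. As $g\lesssim\mu(t)\to0$ when $t\to-\eps$, Gronwall's lemma gives $g\equiv0$. Thus $w\le M+\tilde\mu-\mu$ in $B_1$. Since $\mu$ is non-decreasing, $\tilde\mu\le C_1\eps(\mu+\cT)$, and \eqref{e:max} follows when $C_1\bar\eps\le\frac12$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

If $\alpha>1$, we decrease $\bar\eps$ so that $2+\int_{|y|>1}|\kk|\le1/\bar\eps$. In this section $\eps=\bar\eps$.

\begin{lemma}[Reducing the oscillation]\label{l:osc}
There is a universal $\lambda_0\in(0,\bar\eps/4)$ such that, if $\Hyp$ holds with $\eps=\bar\eps$ and $\Tail(\dist(w,[1-\omega,1]))\le\lambda_0\omega$, then on $(-\lambda_0,0)\times B_1$ the function $w$ takes its values in a subinterval of $[1-\omega,1]$ of length $(1-\lambda_0)\omega$.
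\end{lemma}

\begin{proof}
If Lemma~\ref{l:inf} applies, we are done. Otherwise we use Lemma~\ref{l:max} with $M=1$. We then have $\int_{-\eps}^0\theta\ge\nu_0\eps^p\omega/8$ and $\theta\le|B_8|\omega$. Hence, on $(-\lambda_0,0)\times B_1$,
\[
w\le1-c_0\big(\tfrac18\nu_0\eps^p-\lambda_0|B_8|\big)\omega+C_0\lambda_0\omega\le1-\lambda_0\omega
\]
if $\lambda_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $(t_*,x_*)\in[T_0,T)\times\RN$. We move this point to the origin and apply Lemma~\ref{l:scaling} with $M=\|w\|_\infty$ and $r=(MT_0)^{1/\alpha}$. So we may assume that $u$ is a weak solution on $(-1,0)$ with $|w|\le1$. The new value of $A$ is controlled by the old one, $M$ and $T_0$.

\medskip\noindent\textbf{The cylinders.}
Let $\rho\le\frac1{16}$ be a small universal constant with $2\rho^\alpha\le\lambda_0$; one more condition on it appears below. Then choose $\sigma\in(0,1)$ so small that $\rho^\sigma\ge1-\lambda_0$ and that $\Psi(y)=(|y|/\rho)^\sigma-1$ satisfies
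\begin{equation}\label{e:Psi}
\int_{|y|>1}\Psi K\le\lambda_0,\qquad\text{and, if }\alpha>1,\qquad\int_{|y|>1}\Psi|\kk|\le1 .
\end{equation}
Put $r_n=\rho^n$. If $\alpha>1$, let $I_0=[-1,1]$ and $X_n\equiv0$. If $\alpha\le1$, so that $u\ge0$, let $I_0=[0,1]$ and let $X_n$ be the Lipschitz solution of
\[
\dot X_n=-V_{r_n}(t,X_n),\qquad X_n(0)=0 .
\]
We construct nested closed intervals $I_n$ of length $r_n^\sigma|I_0|$ with the following properties. Setting $M_n=\max_{s\in I_n}|s|$ and $\tau_n=\bar\eps r_n^\alpha/M_n$, we require
\begin{gather}
w\in I_n\quad\text{on}\quad\cC_n=\{-\tau_n<t<0,\ |x-X_n(t)|<8r_n\},\label{e:ind1}\\
|X_n-X_{n-1}|\le r_{n-1}/2\quad\text{on }(-\tau_n,0),\quad\text{if }n\ge1.\label{e:ind2}
\end{gather}
Since $|I_n|\le2M_n$ and $\rho^\sigma\ge\frac34$, any such intervals satisfy
\begin{equation}\label{e:Mn}
M_{n+1}\ge M_n-(1-\rho^\sigma)|I_n|\ge M_n/2 .
\end{equation}
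In particular $\tau_{n+1}\le2\rho^\alpha\tau_n$. The case $n=0$ is clear.

\medskip\noindent\textbf{The induction.}
Assume \eqref{e:ind1}--\eqref{e:ind2} up to rank $n$, and rescale by Lemma~\ref{l:scaling} with $(r_n,M_n,X_n)$. After a change of sign if needed, which can only occur for $\alpha>1$, the interval $I_n$ becomes $[1-\omega,1]$ with $\omega\in(0,2]$. The cylinder $\cC_n$ becomes $(-\bar\eps,0)\times B_8$.

For $j<n$ and $t\in(-\tau_n,0)$, \eqref{e:ind2} gives $|X_n-X_j|\le r_j$. So $w\in I_j$ where $|x-X_n|<r_j$. Also $w\in I_0$ everywhere. For every $i\ge1$ it follows that $\dist(\tilde w,[1-\omega,1])\le\omega(\rho^{-\sigma i}-1)$ in $B_{\rho^{-i}}$. Therefore
\begin{equation}\label{e:growth}
\dist\big(\tilde w(t,y),[1-\omega,1]\big)\le\omega\,\Psi(y)\qquad\text{for }|y|\ge1 .
\end{equation}
If $\alpha\le1$ the new drift is zero. If $\alpha>1$ it is $\int_{|y|>1}\tilde w\,\kk$, whose modulus is at most $1/\bar\eps$ by \eqref{e:Psi} and \eqref{e:growth}. So Lemma~\ref{l:osc} applies.

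In the new variables, $(-\tau_{n+1},0)$ is contained in $(-2\rho^\alpha,0)$. When $\alpha\le1$, the path $Y=(X_{n+1}-X_n)/r_n$ solves $\dot Y=-\tilde V_\rho(t,Y)$ with $Y(0)=0$. As long as $|Y|\le1$, formula \eqref{e:Vr} and $\Hyp$ give
\[
|\dot Y|\lesssim1+\int_\rho^1s^{-\alpha}\dd s\lesssim\rho^{-\alpha/2},
\]
with constants independent of $\rho$ and $\sigma$. Thus $|Y|\le C\rho^{\alpha/2}\le\frac12$ on $(-2\rho^\alpha,0)$, provided $\rho$ was chosen small enough. This is \eqref{e:ind2} at rank $n+1$. It also shows that $\cC_{n+1}$ is mapped into $(-\lambda_0,0)\times B_1$, so Lemma~\ref{l:osc} provides $I_{n+1}$.

\medskip\noindent\textbf{Conclusion.}
We have $\tau_n\ge\bar\eps r_n^2$ and $|\dot X_n|\lesssim(1+A)/r_n$. Hence $\cC_n$ contains the cylinder
\[
\big(-cr_n^2/(1+A),0\big)\times B_{r_n},
\]
on which the essential oscillation of $w$ is at most $2r_n^\sigma$. This holds for every choice of $(t_*,x_*)$, and any two nearby Lebesgue points lie in one such cylinder. So $w$ has a representative that is H\"older continuous, with exponent $\sigma$ in $x$ and $\sigma/2$ in $t$. As $u=w^{[1/(m-1)]}$, we obtain \eqref{e:holder}. The radii $r_n$ do not depend on $A$, and undoing the initial scaling with $T_0=t$ gives \eqref{e:holderx}.
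\end{proof}

\section{The critical case}\label{s:crit}

In this section $\alpha=1$ and $u$ may change sign. The operator $\nabla^0$ is the vector of Riesz transforms, up to sign, and is bounded on $L^2$. Lemma~\ref{l:max} controls a time integral of $\theta$, whereas the drift depends on its value at each time. The next lemma links the two.

\begin{lemma}[Propagation of the mass deficit]\label{l:mass}
In the setting of Lemma~\ref{l:max},
\[
\sup_{-\eps/2<t<0}\int_{B_1}(M-w)\lesssim\frac1\eps\int_{-\eps}^{-\eps/2}\theta+\eps\sup_{(-\eps,0)}\theta+\eps\Tail(M-w).
\]
\end{lemma}

\begin{proof}
Let $a=M^{1/(m-1)}$ and $g=a-u$. In $B_8$ we have $\big||u|-a\big|\le g\simeq M-w$. Take $\phi(t,x)=\chi(|x|+t/\eps)$, where $\chi$ is smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\in(-\eps,0)$ we have $\un_{B_1}\le\phi\le\un_{B_3}$ and $\partial_t\phi=-|\nabla\phi|/\eps$. The equation gives
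\[
\frac{d}{dt}\int g\phi=\int\Big(g\,\partial_t\phi+(|u|-a)V\cdot\nabla\phi\Big)+\int|u|\,\cD w\cdot\nabla\phi .
\]
The first integrand is non-positive, because $|V|\le1/\eps$.

For the second integral, write $M-w=n+f$ with $n=(M-w)\un_{B_8}$. In $B_3$ we have $|\cD f|\lesssim\Tail(M-w)$ and $|\cD n-\nabla^0n|\lesssim\theta$. Moreover,
\[
\left|\int|u|\,\nabla^0n\cdot\nabla\phi\right|\le\int g\,|\nabla^0n|\,|\nabla\phi|+a\left|\int n\,(-\Delta)^{1/2}\phi\right|\lesssim\|n\|_2^2+\|n\|_1\lesssim\theta .
\]
So $\frac d{dt}\int g\phi\le C(\theta+\Tail(M-w))$. We integrate from an initial time in $(-\eps,-\eps/2)$ and average over that time.
\end{proof}

\begin{lemma}[The oscillation drops before the drift doubles]\label{l:stage}
There are universal $\hat\eps\in(0,\bar\eps]$ and $\lambda_1\in(0,\frac1{16}]$ with the following property. Assume $\Hyp$ with $\eps\le\hat\eps$ and $|V|\le\frac1{2\eps}$. Then there is $r\in[\exp(-C\eps^{-p}),\frac18]$ such that
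\begin{enumerate}
\item on $(-\eps r,0)\times B_{8r}$, $w$ takes its values in a subinterval of $[1-\omega,1]$ of length $(1-\lambda_1)\omega$;
\item $|V_r(t,0)|\le1/\eps$ for $t\in(-\eps r,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j(t,x)=w(8^{-j}t,8^{-j}x)$. It corresponds to a solution with drift $V^j(t)=V_{8^{-j}}(8^{-j}t,0)$, which satisfies $\Hyp$ as soon as $|V^j|\le1/\eps$ on $(-\eps,0)$. Let $M_0=1$, and for $j\ge1$ let $M_j$ be the supremum of $w_j$ on $(-\eps,0)\times B_8$. This sequence is non-increasing and lies in $[1-\omega,1]$. Put
\[
\theta_j(t)=\int_{B_8}(M_j-w_j),\quad S_j=\sup_{(-\eps,0)}\theta_j,\quad\cT_j=\Tail\big((w_j-M_j)_+\big),\quad\cT_j'=\Tail(M_j-w_j).
\]

\medskip\noindent\textbf{Step 1: tails and drifts.}
Let $0\le i<j$. On the annulus $8^{j-i}<|y|<8^{j-i+1}$ we have $w_j\le M_i$, and the mean of $M_i-w_j$ is $\lesssim S_i$. Using $\Hyp$ for $|y|>8^{j+1}$, we find
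\[
\cT_j\lesssim b_j,\qquad\cT'_j\lesssim b_j+\sum_{i<j}8^{i-j}S_i,\qquad\text{where}\quad b_j=8^{-j}\omega+\sum_{i<j}8^{i-j}(M_i-M_j).
\]
Since $\sum_i(M_i-M_{i+l})\le l\omega$, we have $\sum_jb_j\lesssim\omega$. Thus, for every $n$,
\begin{equation}\label{e:tails}
\sum_{j\le n}\cT_j\lesssim\omega,\qquad\sum_{j\le n}\cT'_j\lesssim\omega+\sum_{j\le n}S_j .
\end{equation}
As $\kk$ is odd, $V^{j+1}(8t)-V^j(t)=\int_{1/8<|y|<1}(w_j(t,y)-M_j)\,\kk(y)\dd y$. Hence
\begin{equation}\label{e:drifts}
\sup_{(-\eps,0)}|V^{n+1}|\le\frac1{2\eps}+C\sum_{j\le n}S_j .
\end{equation}

\medskip\noindent\textbf{Step 2: summation over the scales.}
We claim that if $M_n\ge1-\lambda_1\omega$, then
\begin{equation}\label{e:claim}
\sum_{j\le n}S_j\le C\omega\Big(\frac{\lambda_1}\eps+1\Big)\qquad\text{and}\qquad\sup_{(-\eps,0)}|V^j|\le\frac1\eps\quad\text{for }j\le n+1,
\end{equation}
with $C$ independent of $n$, $\lambda_1$ and $\eps$. By induction on $n$, we may assume the bound on $V^j$ for $j\le n$. For $j<n$ we have $M_j\ge\frac12$, and Lemma~\ref{l:max} applied to $w_j$ gives
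\[
c_0\int_{-\eps}^{-\eps/2}\theta_j\le M_j-M_{j+1}+C_0\eps\cT_j .
\]
By Lemma~\ref{l:mass},
\[
S_{j+1}\le8^N\sup_{-\eps/8<t<0}\int_{B_1}(M_j-w_j)\lesssim\frac{M_j-M_{j+1}}\eps+\cT_j+\eps S_j+\eps\cT'_j .
\]
We sum over $j<n$, and use \eqref{e:tails} and $S_0\lesssim\omega$:
\[
\sum_{j\le n}S_j\lesssim\frac{\lambda_1\omega}\eps+\omega+\eps\sum_{j\le n}S_j .
\]
The last term is absorbed if $\hat\eps$ is small, which proves the first half of \eqref{e:claim}. Then \eqref{e:drifts} gives $\eps|V^{n+1}|\le\frac12+C(\lambda_1+\hat\eps)$. This is at most $1$ if $\lambda_1$ and $\hat\eps$ are small.

\medskip\noindent\textbf{Step 3: the alternative.}
Let $n=\lceil C_2\eps^{-p}\rceil$, with $C_2$ large. Suppose first that $M_j<1-\lambda_1\omega$ for some $j\le n$, and take the least such $j$. Then $r=8^{-j}$ has the first property, and it has the second by \eqref{e:claim} at rank $j-1$.

Otherwise \eqref{e:claim} holds at rank $n$, so some $j\le n$ satisfies $S_j\lesssim\omega/(\eps n)$. Where $w_j<1-\frac\omega8$ we have $M_j-w_j\ge\frac\omega{16}$. Therefore
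\[
\big|\{w_j<1-\tfrac\omega8\}\cap(-\eps,0)\times B_2\big|\le\frac{16\,\eps S_j}\omega\le\frac Cn\le\nu_0\eps^p .
\]
Lemma~\ref{l:inf} applies to $w_j$, and $r=8^{-j-1}$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
As in Section~\ref{s:proof}, we may assume that $u$ is a weak solution on $(-1,0)$ with $|w|\le1$, and we estimate its oscillation at the origin. Choose $\sigma>0$ so small that $\vartheta=8^{-\sigma}\ge1-\lambda_1$ and $\int_{|y|>1}((8|y|)^\sigma-1)K\le1$. Put $\eps_n=4^{-n}\min\{\hat\eps,\frac1{2A}\}$.

We construct nested closed intervals $I_n$ of length $2\vartheta^n$ and radii $R_n$ with $R_{n+1}\le R_n/8$. With $M_n=\max_{s\in I_n}|s|$, we require that
\begin{equation}\label{e:indcrit}
w(t,x)\in I_n\quad\text{and}\quad|V_{R_n}(t,0)|\le\frac{M_n}{2\eps_n}\qquad\text{for }-\frac{\eps_nR_n}{M_n}<t<0,\quad|x|<8R_n .
\end{equation}
We start from $I_0=[-1,1]$ and $R_0=1$. At rank $n$, rescale with $(R_n,M_n)$ and $X=0$, and change the sign if needed, so that $I_n$ becomes $[1-\omega,1]$. Since $R_{n-i}\ge8^iR_n$, the bound \eqref{e:growth} holds with $\rho=\frac18$. Hence Lemma~\ref{l:stage} applies with $\eps=\eps_n$.

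It yields $R_{n+1}=rR_n$ and an interval $I_{n+1}$ such that $w\in I_{n+1}$ and $|V_{R_{n+1}}(t,0)|\le M_n/\eps_n$ for $-\eps_nR_{n+1}/M_n<t<0$ and $|x|<8R_{n+1}$. As in \eqref{e:Mn} we have $M_{n+1}\ge M_n/2$. Since $\eps_{n+1}=\eps_n/4$, this implies \eqref{e:indcrit} at rank $n+1$.

Let $\varrho_n=\eps_nR_n$. The oscillation of $w$ on $(-\varrho_n,0)\times B_{\varrho_n}$ is at most $2\vartheta^n$, and
\[
|\log\varrho_n|\le|\log\eps_n|+C\sum_{j<n}\eps_j^{-p}\le C(A)\,4^{pn}.
\]
As in Section~\ref{s:proof}, $w$ therefore has a representative with modulus of continuity $C|\log r|^{-\gamma'}$, where $\gamma'=|\log\vartheta|/(p\log4)$. This gives \eqref{e:log} with $\gamma=\gamma'\min\{1,\frac1{m-1}\}$.
\end{proof}

\section{Loss of regularity}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Write $x=(x_1,x')$ and set
\[
\Omega=(-1,1)^N,\qquad\mathbb H=\{x_1>0\},\qquad u_*=\sgn(x_1)\un_\Omega,\qquad\bb_*=\nabla^{\alpha-1}u_* .
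\]
Note that $u_*^{[m-1]}=u_*$. Since $\alpha\le1$, the part $|h|<1$ of \eqref{e:grad} is bounded on $L^2$. Applying H\"older's inequality to the rest, we get
\begin{equation}\label{e:L2}
\|\nabla^{\alpha-1}v\|_{L^2(\Omega)}\le C_s\big(\|v\|_{L^2(3\Omega)}+\|v\|_s\big)\qquad\text{if }1\le s<\infty,\quad s(1-\alpha)<N .
\end{equation}

\medskip\noindent\textbf{Step 1: a test function.}
Let $x\in\Omega$ with $0<x_1<\frac14$. The first component of $\bb_*(x)$ is
\[
\int_0^\infty\!\!\int_{\R^{N-1}}\big(u_*(x_1+s,y')-u_*(x_1-s,y')\big)\,\kk_1(s,y'-x')\dd y'\dd s .
\]
The difference is non-negative, and it equals $2$ if $\frac14<s<\frac34$ and $y'\in(-1,1)^{N-1}$. So this component is at least some $c>0$.

Take $\phi(x)=\chi_1(|x_1|/\ell)\chi_2(x')$ with $\ell<\frac14$. Here $\chi_1$ is smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and $\chi_2\in C_c^\infty((-1,1)^{N-1};[0,1])$ is not zero. (For $N=1$ the variable $x'$ is absent.) Then $\int_{\mathbb H}\bb_*\cdot\nabla\phi\le-c+C\ell^{1/2}\|\bb_*\|_{L^2(\Omega)}$. We fix $\ell$ so small that
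\[
\int_{\mathbb H}\bb_*\cdot\nabla\phi=-2\kappa<0 .
\]

\medskip\noindent\textbf{Step 2: the solution.}
Let $u_0\in C_c^\infty(\Omega)$ be odd in $x_1$ with $|u_0|\le1$, and put $\iota=\|u_0-u_*\|_1$. The solution given by Theorem~\ref{t:exist} is odd in $x_1$. It satisfies $|u|\le1$, $\|u(t)\|_1\le|\Omega|$ and $\|w(t)\|_q\le C$ for $t\le1$. By \eqref{e:L2}, $\|J(t)\|_{L^2(\Omega)}\le C$ for $t\le1$, uniformly in $u_0$.

The equation then gives $|\int(u(t)-u_*)\zeta|\le C_\zeta(\iota+t)$ for all $\zeta\in C_c^\infty(\Omega)$. Approximating $u_*$ in $L^1$ by such functions, we see that
\[
\int_\Omega|u(t)-u_*|=\int(u_*-u(t))\,u_*\to0\qquad\text{as }\iota+t\to0 .
\]
Also $\int_{\RN\setminus\Omega}|u(t)|\le|\Omega|-\int_\Omega|u(t)|\to0$. So $w(t)-u_*$ tends to $0$ in measure, while it stays bounded in $L^q\cap L^\infty$. It thus tends to $0$ in $L^s$ for $q<s<\infty$. By \eqref{e:L2} with $s$ close to $q$, we get $J(t)\to\bb_*$ in $L^1(\Omega)$. Hence there is $\tau\in(0,T\wedge1)$ such that
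\[
\int_{\mathbb H}J(t)\cdot\nabla\phi\le-\kappa\qquad\text{whenever }t\le\tau\text{ and }\iota\le\tau .
\]
We now fix $u_0$ with $\iota\le\tau\wedge\frac{\kappa\tau}2$.

\medskip\noindent\textbf{Step 3: mass is annihilated.}
The function
\[
D(t)=\int_{\mathbb H}(u_0-u(t))\phi-\int_0^t\!\!\int_{\mathbb H}J\cdot\nabla\phi
\]
is continuous, and $D(0)=0$. On $\mathbb H\cap\supp\phi$ we have $u(\tau)\le1=u_*$. So $D(\tau)\ge-\iota+\kappa\tau>0$, and there is $T_0\in(0,\tau)$ with $D(T_0)<D(\tau)$. Testing the equation with $\phi(x)\,(1\wedge(x_1)_+/r)$, we find
\begin{equation}\label{e:flux}
\lim_{r\to0}\frac1r\int_{T_0}^\tau\!\!\int_{\Omega_r}\phi\,J_1\dd x\dd t=D(\tau)-D(T_0)>0,\qquad\Omega_r=\Omega\cap\{0<x_1<r\}.
\end{equation}

\medskip\noindent\textbf{Step 4: the case $\alpha<1$.}
Here $\nabla^{\alpha-1}w$ is bounded, so $|J|\le C|u|$. If $u(t,\cdot)$ is continuous, it vanishes on $\{x_1=0\}$ because it is odd. If this happened for almost every $t$, the limit in \eqref{e:flux} would be zero by dominated convergence.

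\medskip\noindent\textbf{Step 5: the case $\alpha=1$.}
Suppose that \eqref{e:log} holds on $[T_0,\tau]$ for some $\gamma>\frac1m$. We may assume $\gamma<\frac1{m-1}$. By oddness, $|u|\le C\big|\log|x_1|\big|^{-\gamma}$ for $|x_1|\le\frac12$.

Let $w'$ be the restriction of $w$ to $3\Omega\cap\{|x_1|<2r\}$, extended by zero. Then $\|w'\|_2\le Cr^{1/2}$, and so $\int_{\Omega_r}|\nabla^0w'|\le Cr$. For $x\in\Omega_r$, integrating first in $y'$, we get
\[
|\nabla^0(w-w')(x)|\le C+C\int_{2r}^{1/2}|\log s|^{-\gamma(m-1)}\frac{\dd s}s\le C|\log r|^{1-\gamma(m-1)} .
\]
Therefore $\frac1r\int_{\Omega_r}|J|\le C|\log r|^{1-\gamma m}\to0$, uniformly on $[T_0,\tau]$. This contradicts \eqref{e:flux}.
\end{proof}

\appendix
\section{Existence of weak solutions}

We prove Theorem~\ref{t:exist} by vanishing viscosity, along the lines of \cite{BIK,STV}. Constants may now depend on $T$ and on the bounds for $u_0$, but not on $\ell\in(0,1)$.

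\paragraph{The approximate problem.}
Let $G_\ell(s)=s\,(|s|\vee\ell)^{m-2}$ and consider
\begin{equation}\label{e:approx}
\partial_tu=\ell^{2-\alpha}\Delta u+\nabla\cdot(|u|\bb),\qquad\bb(x)=\int G_\ell(u(x+h))\,(\kk^\ell-\kk^{1/\ell})(h)\dd h,\qquad u(0)=u_0 .
\end{equation}
The kernel is odd, integrable and bounded in modulus by $|\kk|$, and it tends to $\kk$ as $\ell\to0$. The map $u\mapsto|u|\bb$ is Lipschitz on bounded sets of $L^1\cap L^\infty$. So Duhamel's formula gives a unique local solution in $L^\infty_t(L^1\cap L^\infty)$. It satisfies $u\in L^2_tH^1$ and $\partial_tu\in L^2_tH^{-1}$. By uniqueness, it is odd in $x_1$ if $u_0$ is.

Let $\eta$ be convex, with $\eta'$ Lipschitz and $\eta(0)=\eta'(0)=0$, and let $P(s)=\int_0^s|\tau|\eta''(\tau)\dd\tau$. By \eqref{e:div},
\begin{equation}\label{e:entropy}
\frac{d}{dt}\int\eta(u)+\ell^{2-\alpha}\int\eta''(u)|\nabla u|^2+\frac12\iint_{\ell<|h|<1/\ell}\delta(P(u))\,\delta(G_\ell(u))\,K=0 .
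\end{equation}
So $\int\eta(u)$ is non-increasing. It follows that the $L^1$ and $L^\infty$ norms do not increase, that non-negativity is preserved, and that the solution is global.

\paragraph{The energy.}
Put $W=|u|G_\ell(u)$ and $\mu=|u(x)|\vee|u(y)|$. As in \eqref{e:power}, $|\delta W|\simeq\mu|\delta G_\ell(u)|\simeq\mu(\mu\vee\ell)^{m-2}|\delta u|$. Hence
\begin{equation}\label{e:W}
|\delta u|^{m\vee2}\lesssim|\delta W|\lesssim|\delta u|,\qquad(\delta W)^2\lesssim\delta(|u|u)\,\delta(G_\ell(u)).
\end{equation}
We also have $\iint_{|h|<\ell}(\delta u)^2K\lesssim\ell^{2-\alpha}\int|\nabla u|^2$. So \eqref{e:entropy} with $\eta=s^2$ gives
\begin{equation}\label{e:unif}
\int_0^T\!\!\iint_{|h|<1}(\delta W)^2K\lesssim1 .
\end{equation}

\paragraph{The tails.}
Let $\alpha\le1$. If $m>1+\frac{1-\alpha}N$, then $G_\ell(u)$ is bounded in $L^q$ for $q=1\vee\frac1{m-1}$, and $q(1-\alpha)<N$.

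Otherwise $\alpha<1$ and $m<2$, and we take $q=1$. Put $n=\frac N{m-1}$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Theta(t)=1+\int\langle x\rangle^n|u|$. Kato's inequality reads $\partial_t|u|\le\ell^{2-\alpha}\Delta|u|+\nabla\cdot(u\bb)$. As $\bb$ is bounded for fixed $\ell$, testing with truncated weights shows that $\Theta$ is finite and that
\[
\Theta'\le C\big(\Theta+\|\bb\|_\infty\,\Theta^{1-1/n}\big).
\]
Let $R=\Theta^{1/n}$. H\"older's inequality outside $B_R$ gives $\|G_\ell(u)\|_1\le\int|u|^{m-1}\lesssim R^N$. Splitting the integral for $\bb$ at $|h|=R$, we deduce that $\|\bb\|_\infty\lesssim R^{1-\alpha}\le R$. Thus $\Theta'\le C\Theta$, and $\|G_\ell(u)\|_1$ is bounded on $(0,T)$.

\paragraph{Passage to the limit.}
Since the kernel is odd, we may write $\bb$ in the form \eqref{e:grad}. Let $0<\varrho<1$. By \eqref{e:unif}, the region $|h|<\varrho$ contributes $O(\varrho^{1-\alpha/2})$ to $|u|\bb$ in $L^2_{t,x}$. The contribution of $|h|>1/\varrho$ is bounded and tends to $0$ with $\varrho$, uniformly in $t,x,\ell$. This follows from the $L^q$ bound if $\alpha\le1$, and from the $L^\infty$ bound if $\alpha>1$. In particular $|u|\bb$ is bounded in $L^2(0,T;L^2_{\rm loc})$.

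So $\partial_tu$ is bounded in $L^2(0,T;H^{-2}_{\rm loc})$. By \eqref{e:W} and \eqref{e:unif}, spatial mollifications of $u$ approximate $u$ in $L^1_{\rm loc}$, uniformly in $\ell$. For a fixed mollifier they are equicontinuous in $(t,x)$. Hence a subsequence converges almost everywhere, and also weakly-$*$ for each $t$, to a function that is weakly-$*$ continuous in time and equals $u_0$ at $t=0$.

By Fatou's lemma, the limit satisfies (i), (ii) and the stated bounds. The part $\varrho<|h|<1/\varrho$ of the flux converges by dominated convergence, and the two other parts are uniformly small. This gives (iii), and a diagonal argument in $T$ completes the proof.\qed

\end{document}
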